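\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\AV}[1]{A^{\mathrm{VS}}_{#1}}
\newcommand{\Ub}{\overline U_{2}}
\newcommand{\ct}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{On totally symmetric self-complementary plane partitions\\ invariant under the involution $\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mills, Robbins and Rumsey defined an involution $\gamma$ on totally symmetric self-complementary plane partitions. Ishikawa expressed the refined generating function of its invariants as a determinant, and deduced that they are equinumerous with vertically symmetric alternating sign matrices. We give a short proof of both statements. A count modulo $2$ turns the invariants into nonintersecting lattice paths, and a three-term relation determines the resulting determinant. No determinant evaluation is quoted. The argument works for every value of the refining parameter, so it also proves the refined statement (Conjecture~6 of Mills, Robbins and Rumsey), which Ishikawa's paper leaves open.
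\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Totally symmetric self-complementary plane partitions are counted by the same numbers as alternating sign matrices. In \cite{MRR1} Mills, Robbins and Rumsey encoded these plane partitions by triangular arrays, and proposed involutions of the arrays which should imitate the symmetries of the matrices. This paper concerns the involution which imitates reflection in the vertical axis.

Fix $n\geq1$. Let $\B_{2n+1}$ be the set of integer arrays $b=(b_{ij})_{1\leq i\leq j\leq 2n}$ whose rows and columns weakly decrease and which satisfy $2n+1-i\leq b_{ij}\leq 2n+1$. We adjoin the boundary values $b_{0,j}=2n+1$ and $b_{i,2n+1}=2n+1-i$. To \emph{flip} $b_{ij}$ is to replace it by
\begin{equation}\label{eq:flip}
\min(b_{i-1,j},b_{i,j-1})+\max(b_{i,j+1},b_{i+1,j})-b_{ij},
\end{equation}
where the terms $b_{i,j-1}$ and $b_{i+1,j}$ are omitted if $i=j$. Thus a flip reflects an entry in the interval of values which its neighbors allow. The involution $\gamma$ flips all entries with $j-i$ even, and $\B_{2n+1}^{\gamma}$ is the set of its invariants. Put
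\begin{equation}\label{eq:U}
U_2(b)=\sum_{i=1}^{2n-1}(b_{i,i+1}-b_{i,i+2})+\chi\{b_{2n,2n}>1\},
\qquad \Ub(b)=2n-U_2(b),
\end{equation}
where $\chi$ is $1$ or $0$ according as its argument is true or false.

\begin{conjecture}\label{conj:VS}
(\cite[Conjecture~6]{MRR1}; see also \cite[Conjecture~1.2]{I2}.)
The number of $b\in\B_{2n+1}^{\gamma}$ with $U_2(b)=r$ equals the number of vertically symmetric alternating sign matrices of order $2n+1$ whose first column has its $1$ in row $r$.
\end{conjecture}

Ishikawa \cite{I2} found a determinant for the generating function of $\B_{2n+1}^{\gamma}$, and evaluated it at $t=1$. His proof starts from a bijection with column-strict plane partitions and a generating function for them, both established in \cite{I1}. It continues through a twisted Bender--Knuth involution, domino plane partitions, the Stanton--White map \cite{SW} and a summation over pairs of shapes. It ends by quoting the determinant evaluation of \cite{AB,MRR2}.

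Our proof goes as follows. In Section~\ref{sec:bij} we use the fact that the reflection of a product of integer intervals has a fixed point exactly when the product has odd size. This describes the invariants by certain sequences of sets. In Section~\ref{sec:paths} we read these sequences as families of nonintersecting paths, so that we have bijections
\[
\B_{2n+1}^{\gamma}\longrightarrow\mathcal S_n\longrightarrow\mathcal L_n ,
\]
and Ishikawa's matrix appears as the matrix of path counts. In Section~\ref{sec:det} we show that its determinant, multiplied by $(1+t)(1-t)^{4n-1}$, has a $2n$th derivative proportional to $t^{2n-1}(1-t)^{2n-1}$. Integration then gives the determinant. The number $\AV{2n+1}$ and the polynomial $\AV{2n+1}(t)$ in the following theorem are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For $n\geq1$ let $R_n(t)=(R_{ij})_{0\leq i,j\leq n-1}$, where $R_{00}=R_{01}=1$ and otherwise
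\[
R_{ij}=\binom{i+j-1}{2i-j}(1+t^2)+\left\{\binom{i+j-1}{2i-j-1}+\binom{i+j-1}{2i-j+1}\right\}t .
\]
\begin{enumerate}
\item[(i)] We have
$\displaystyle\sum_{b\in\B_{2n+1}^{\gamma}}t^{\Ub(b)}=\sum_{b\in\B_{2n+1}^{\gamma}}t^{U_2(b)-2}=\det R_n(t)$.
\item[(ii)] We have $\det R_n(1)=\AV{2n+1}$, and more generally $\det R_n(t)=\AV{2n+1}(t)$.
\end{enumerate}
In particular $\B_{2n+1}^{\gamma}$ has $\AV{2n+1}$ elements, and Conjecture~\ref{conj:VS} is true.
\end{theorem}

Part (i) is Theorem~1.3 of \cite{I2}. The exponent is printed there as $U_2$, but the proof tracks $\Ub$, and the correction is needed: the three elements of $\B_5^{\gamma}$ have $U_2=2,3,4$, while $\det R_2(t)=1+t+t^2$. We have normalized Conjecture~\ref{conj:VS} accordingly. The two assertions of (ii) are Theorem~7.11(i) and Conjecture~7.9(i) of \cite{I2}. We do not treat the half-turn involution or the other classes of domino plane partitions studied there.

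Several ideas below have earlier sources. The sets $S_k$ of Section~\ref{sec:bij} are a form of the usual path encoding of these plane partitions \cite{D,Ste}. Separating their even and odd elements is the $2$-quotient which underlies the Stanton--White map, and the comparison of the numbers of even and odd elements in Proposition~\ref{prop:sets} is adapted from \cite[Theorem~6.2]{I2}. The idea of determining a refined enumeration from a three-term relation and a zero of high order is Stroganov's \cite{Str,RS}, who applied it to square ice. The identity \eqref{eq:XY} corresponds to the denominator $1-3xy-x^2y-xy^2$ which Gessel and Xin \cite{GX} use, together with triangular transformations, to relate $\det R_n(1)$ to a Hankel determinant. Finally, the determinant $\det R_n(t)$ occurs in the work of Hagendorf and Parez on the XXZ chain \cite[Theorem~1.1]{HP}, where it comes from specializing a symplectic character. Such characters also enumerate vertically symmetric alternating sign matrices \cite{O}, which suggests another route to (ii). None of these results is used in our proof.

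\section{Preliminaries}\label{sec:prelim}

Put $\AV{1}=1$, and for $n\geq1$ define
\begin{align}
\AV{2n+1}&=\prod_{k=1}^{n}\frac{(6k-2)!\,(2k-1)!}{2\,(4k-2)!\,(4k-1)!},\label{eq:AV}\\
\AV{2n+1}(t)&=\frac{\AV{2n-1}}{(4n-2)!}\sum_{r=1}^{2n}t^{r-1}\sum_{k=1}^{r}(-1)^{r+k}
\frac{(2n+k-2)!\,(4n-k-1)!}{(k-1)!\,(2n-k)!}.\label{eq:AVt}
\end{align}
Kuperberg \cite{Ku} proved that there are $\AV{2n+1}$ vertically symmetric alternating sign matrices of order $2n+1$. Razumov and Stroganov \cite{RS} proved that the coefficient of $t^{r-2}$ in $\AV{2n+1}(t)$ counts those whose first column has its $1$ in row $r$. As in \cite{I2}, these two results serve only to interpret the formulae \eqref{eq:AV} and \eqref{eq:AVt}.

For a partition $\lambda$ we write $|\lambda|$ for the sum of its parts and $\lambda'_j$ for the length of its $j$th column. A binomial coefficient $\binom ab$ with $a\geq0$ is zero unless $0\leq b\leq a$.

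We use the Lindstr\"om--Gessel--Viennot lemma \cite{L,GV} in the following form. Let $P_0,\dots,P_{n-1}$ and $Q_0,\dots,Q_{n-1}$ be vertices of an acyclic directed graph with weighted edges and finitely many paths between any two vertices. Suppose that every family of $n$ vertex-disjoint paths from the $P$'s to the $Q$'s joins $P_i$ to $Q_i$ for all $i$. Then the total weight of these families is the determinant whose $(i,j)$th entry is the total weight of the paths from $P_i$ to $Q_j$.

\section{Bijections and statistics}\label{sec:bij}

In this section we encode the diagonals of an array by sets of integers, and determine which sequences of sets come from invariants of $\gamma$.

For finite sets $I,J$ of integers, write $I\to J$ if there is a bijection from $I$ to $J$ which increases each element by $1$ or $2$. Such a bijection preserves order, so it is unique. Write $I\Rightarrow J$ if there is a bijection which increases each element by $2$ or $4$. This one preserves parity, and preserves order within each parity class, so it too is unique.

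\begin{lemma}\label{lem:parity}
Let $|I|=|L|$. The number of sets $J$ with $I\to J\to L$ is odd if and only if $I\Rightarrow L$.
\end{lemma}

\begin{proof}
Work modulo $2$. Let $H$ be the matrix indexed by the integers with $H_{xy}=\chi\{y-x\in\{1,2\}\}$. Since $(z+z^2)^2\equiv z^2+z^4$, we have $(H^2)_{xy}\equiv\chi\{y-x\in\{2,4\}\}$. By the uniqueness just noted, the minors of these matrices are $\det H_{I,J}\equiv\chi\{I\to J\}$ and $\det (H^2)_{I,L}\equiv\chi\{I\Rightarrow L\}$. Now apply the Cauchy--Binet formula $\det(H^2)_{I,L}=\sum_J\det H_{I,J}\det H_{J,L}$.
\end{proof}

Let $b\in\B_{2n+1}$. For $0\leq k\leq 2n$, record the diagonal of $b$ with $k$ entries as the partition $\lambda^k$ with parts
\[
\lambda^k_s=2n+1-b_{k+1-s,\,2n+1-s}\qquad(1\leq s\leq k).
\]
The boundary values extend this notation by $\lambda^k_0=k+1$ and $\lambda^k_{k+1}=0$, which we do not count as parts. The conditions defining $\B_{2n+1}$ become $\lambda^k_{s-1}\geq\lambda^{k+1}_s\geq\lambda^k_s$ for $0\leq k<2n$ and $1\leq s\leq k+1$. They say that $\lambda^0=\emptyset$, and that $\lambda^{k+1}$ is obtained from $\lambda^k$ by adding at most one cell to each of the first $k+1$ columns. Hence the sets
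\[
S_k=\{(\lambda^k)'_j+k+1-j\ :\ 1\leq j\leq k+1\}
\]
identify $\B_{2n+1}$ with the set of all sequences $(S_0,\dots,S_{2n})$ such that
\begin{equation}\label{eq:chain}
S_0=\{0\},\qquad 0\in S_{k+1},\qquad S_k\to S_{k+1}\setminus\{0\}\qquad(0\leq k<2n).
\end{equation}
The involution $\gamma$ flips the diagonals with $k$ even.

\begin{definition}
Let $\mathcal S_n$ be the set of sequences $(T_0,\dots,T_{n-1})$ of sets of integers such that
\begin{enumerate}
\item[(T1)] $T_0=\{0,1\}$, and for $1\leq i\leq n-1$ we have $\{0,1\}\subset T_i$ and $T_{i-1}\Rightarrow T_i\setminus\{0,1\}$;
\item[(T2)] $T_{n-1}\Rightarrow T_{n-1}+3$; that is, some permutation of $T_{n-1}$ changes every element by $\pm1$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:sets}
The map $b\mapsto(T_0,\dots,T_{n-1})=(S_1,S_3,\dots,S_{2n-1})$ is a bijection from $\B_{2n+1}^{\gamma}$ onto $\mathcal S_n$. Under this bijection $\Ub(b)$ is the number of elements increased by $4$ in $T_{n-2}\Rightarrow T_{n-1}\setminus\{0,1\}$, and is $0$ if $n=1$.
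\end{prop}

\begin{proof}
Divide $\B_{2n+1}$ into classes according to $(T_0,\dots,T_{n-1})$. No two of the entries flipped by $\gamma$ are neighbors. So within a class they range independently over intervals, and $\gamma$ reflects each interval. Therefore a class contains one invariant if its size is odd, and none otherwise.

By \eqref{eq:chain}, the two smallest elements of $T_i$ are $0$ and some $\eps_i\in\{1,2\}$. Let $C_i$ be the set of its remaining $2i$ elements. Given any sequence of sets of this form, a member of its class is specified by independent choices of $S_{2i}=\{0\}\cup J_i$ for $1\leq i\leq n$, subject to
\[
T_{i-1}\to J_i\to C_i\quad(i<n),\qquad\qquad T_{n-1}\to J_n .
\]
The last condition is equivalent to $T_{n-1}\to J_n\to T_{n-1}+3$. By Lemma~\ref{lem:parity}, the class has odd size if and only if $T_{i-1}\Rightarrow C_i$ for $1\leq i<n$ and (T2) holds. In that case $T_{n-1}$ has $n+\#\{i:\eps_i=2\}$ even elements, because $\Rightarrow$ preserves parity. But (T2) forces exactly half of its $2n$ elements to be even. Hence every $\eps_i$ is $1$, and the classes of odd size are precisely those indexed by $\mathcal S_n$.

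Now let $b$ be invariant. Then $2b_{2n,2n}=b_{2n-1,2n}+1\geq3$, so the last term of $U_2(b)$ is $1$. The sum in \eqref{eq:U} is $2n-1+|\lambda^{2n-2}|-|\lambda^{2n-1}|$. Thus $\Ub(b)=|\lambda^{2n-1}|-|\lambda^{2n-2}|$, which is $0$ if $n=1$. For $n\geq2$ put $k=2n-2$. By \eqref{eq:flip},
\[
2\lambda^k_s=\min(\lambda^{k-1}_{s-1},\lambda^{k+1}_s)+\max(\lambda^{k-1}_s,\lambda^{k+1}_{s+1})\qquad(1\leq s\leq k).
\]
The first minimum is $\lambda^{k+1}_1$, since $\eps_{n-1}=1$ means $\lambda^{k+1}_1\leq k$. The last maximum is $\lambda^{k+1}_{k+1}$. The $s$th maximum and the $(s+1)$st minimum add up to $\lambda^{k-1}_s+\lambda^{k+1}_{s+1}$. Summing over $s$ gives $2|\lambda^k|=|\lambda^{k-1}|+|\lambda^{k+1}|$, so $2\Ub(b)=|\lambda^{2n-1}|-|\lambda^{2n-3}|$.

The elements of any $S_h$ add up to $|\lambda^h|+\binom{h+1}2$, so the sum of $T_{n-1}$ exceeds the sum of $T_{n-2}$ by $2\Ub(b)+4n-3$. If $\ell$ elements are increased by $4$, this excess is also $1+2(2n-2)+2\ell$. Hence $\ell=\Ub(b)$.
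\end{proof}

For example, the following element of $\B_7^{\gamma}$, taken from \cite{I2}, has $\Ub(b)=3$:
\[
b=\begin{array}{cccccc}
7&7&7&7&7&7\\
&6&5&5&5&5\\
&&5&5&5&5\\
&&&5&5&4\\
&&&&4&3\\
&&&&&2
\end{array}
\qquad\qquad
\begin{array}{l}
T_0=\{0,1\},\\
T_1=\{0,1,4,5\},\\
T_2=\{0,1,3,4,8,9\}.
\end{array}
\]
The last step sends $0,1,4,5$ to $4,3,8,9$, so three elements are increased by $4$.

\section{Lattice paths}\label{sec:paths}

We now prove Theorem~\ref{thm:main}(i). The odd elements of the sets $T_i$ will form the left halves of $n$ paths, and the even elements their right halves.

\begin{definition}
Make $\mathbb Z^2$ a directed graph by drawing an edge from $(x,y)$ to $(x+1,y+\delta)$ for
\[
\delta\in\{1,2\}\ \text{ if }x<0,\qquad
\delta\in\{0,1\}\ \text{ if }x=0,\qquad
\delta\in\{-1,-2\}\ \text{ if }x>0 .
\]
The edge has weight $t$ if $|x|=1$ and $|\delta|=2$, and weight $1$ otherwise. Let $\mathcal L_n$ be the set of families of $n$ vertex-disjoint paths from the points $P_i=(-i,0)$ to the points $Q_j=(j+1,0)$, where $0\leq i,j\leq n-1$.
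\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Given a sequence in $\mathcal S_n$, mark the points
\[
(-i,y)\ \text{ with }2y+1\in T_{n-1-i},\qquad (i+1,y)\ \text{ with }2y\in T_{n-1-i}\qquad(0\leq i\leq n-1).
\]
Condition (T1) says that the $P_i$ and $Q_j$ are marked, that they are the only marked points on the two outermost lines, and that for $0\leq i\leq n-2$ the edges can match
\begin{itemize}
\item the marked points on $x=-i-1$ with those on $x=-i$ other than $P_i$, and
\item the marked points on $x=i+1$ other than $Q_i$ with those on $x=i+2$.
\end{itemize}
Condition (T2) says that each odd element $2y+1$ of $T_{n-1}$ can be paired with $2y$ or $2y+2$ so as to use every even element once. In other words, the edges can match the marked points on $x=0$ with those on $x=1$.

Disjoint edges between two adjacent lines preserve vertical order, so all these matchings are unique. Thus the marked points are the vertices of a unique family in $\mathcal L_n$, and every family arises from exactly one sequence. By Proposition~\ref{prop:sets} the weight of the family is $t^{\Ub(b)}$. Every family joins $P_i$ to $Q_i$, because the path from $P_i$ is the $(i+1)$st lowest on $x=0$ and the path to $Q_i$ is the $(i+1)$st lowest on $x=1$.

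It remains to count single paths. Put
\[
X=z+z^2,\qquad Y=z^{-1}+z^{-2},
\]
and for a Laurent series $f$ about $z=0$ let $\ct{f}$ be the constant term of $(1+z)f$. For $i,j\geq1$ the total weight of the paths from $P_i$ to $Q_j$ is
\[
\ct{X^{i-1}(z+tz^2)(z^{-1}+tz^{-2})Y^{j-1}}.
\]
This is the coefficient of $z^{2j-i-1}$ in $(1+z)^{i+j-1}(1+t^2+tz+tz^{-1})$, which is $R_{ij}$. If $i=0$ or $j=0$, the only paths are one from $P_0$ to $Q_0$ and one from $P_0$ to $Q_1$. Both have weight $1$, so we again obtain $R_{ij}$. The Lindstr\"om--Gessel--Viennot lemma now gives $\sum_b t^{\Ub(b)}=\det R_n(t)$.

The first column of $R_n(t)$ is $(1,0,\dots,0)$. Writing $D_n(t)=\det R_n(t)$, we therefore have
\begin{equation}\label{eq:D}
D_n(t)=\det_{1\leq i,j\leq n-1}\ct{X^{i-1}Y^{j-1}(1+tz)(1+t/z)}.
\end{equation}
Every entry here satisfies $t^2R_{ij}(1/t)=R_{ij}(t)$, so $t^{2n-2}D_n(1/t)=D_n(t)$. Since $U_2-2=2n-2-\Ub$, the other equality in (i) follows.
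\end{proof}

In the example of Section~\ref{sec:bij} the three paths have successive heights $(0,0)$, $(0,1,2,0)$ and $(0,2,4,4,2,0)$, and the family has weight $t^3$.

\section{Evaluation of the determinant}\label{sec:det}

In this section we prove Theorem~\ref{thm:main}(ii). We first write the determinant as a linear combination of simple polynomials, and then show that each of them satisfies the same three-term relation.

Put $m=n-1$ and $M_{ij}=\ct{X^iY^j}$. We have $XY=z+2+z^{-1}$, so \eqref{eq:D} gives
\[
D_n(0)=\det_{0\leq i,j\leq m-1}M_{ij},\qquad
D_n(1)=\det_{1\leq i,j\leq m}M_{ij}=\det_{0\leq i,j\leq m}M_{ij},
\]
where the last step uses $M_{00}=1$ and $M_{i0}=0$ for $i\geq1$. Hence, with $D_0=1$,
\begin{equation}\label{eq:shift}
D_n(0)=D_{n-1}(1).
\end{equation}
Since $(1+tz)(1+t/z)=tXY+(1-t)^2$, we may also write
\[
D_n(t)=t^m\,d\!\left(\frac{(1-t)^2}{t}\right),\qquad\text{where}\quad
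d(c)=\det_{1\leq i,j\leq m}\ct{X^{i-1}Y^{j-1}(XY+c)}
\]
is a polynomial in $c$ of degree at most $m$. For $j\geq0$ define the polynomial
\[
W_j(c)=\ct{\frac{Y^j}{1-cX}}=\sum_{i=0}^{2j}M_{ij}\,c^i .
\]

\begin{lemma}\label{lem:span}
The polynomial $c^md(c)$ is a linear combination of $W_0(c),\dots,W_m(c)$ with constant coefficients.
\end{lemma}

\begin{proof}
We have $X^{-1}+Y^{-1}=(1+z^3)/(z+z^2)=z-1+z^{-1}$, that is,
\begin{equation}\label{eq:XY}
XY=3+X^{-1}+Y^{-1}.
\end{equation}
It follows that
\[
(XY+c)(1-cX)=XY\bigl(1-(3c+c^2)Y^{-1}-cY^{-2}\bigr).
\]
Put $N_{ij}=\ct{X^iY^j/(1-cX)}$. Then the $(i,j)$th entry of the determinant $d(c)$ is
\[
N_{ij}-(3c+c^2)N_{i,j-1}-cN_{i,j-2}.
\]
For $i\geq1$ and $j\leq0$ we have $N_{ij}=0$, because the series in brackets vanishes at $z=0$. Also $N_{00}=1$. So column operations give
\[
d(c)=\det_{1\leq i,j\leq m}N_{ij}=\det_{0\leq i,j\leq m}N_{ij}.
\]
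For $i=m,m-1,\dots,1$ in turn, multiply row $i$ of the last matrix by $c$ and subtract row $i-1$. The determinant becomes $c^md(c)$. The entries of row $i\geq1$ become $cN_{ij}-N_{i-1,j}=-M_{i-1,j}$, which are constants, while row $0$ is $(W_0,\dots,W_m)$. Expand along row $0$.
\end{proof}

For example, when $n=3$ we have $W_0=1$, $W_1=1+3c+c^2$ and $W_2=4c+10c^2+6c^3+c^4$. The expansion gives $c^2d(c)=4W_0-4W_1+3W_2=c^2(26+18c+3c^2)$, so $D_3(t)=3+6t+8t^2+6t^3+3t^4$.

\begin{lemma}\label{lem:three}
Let $j\geq0$, and let $u,v,w$ be distinct nonzero numbers with $u+v+w=0$. Then
\[
u^3(v-w)\,W_j\!\left(-\frac{u^2}{vw}\right)+v^3(w-u)\,W_j\!\left(-\frac{v^2}{wu}\right)+w^3(u-v)\,W_j\!\left(-\frac{w^2}{uv}\right)=0 .
\]
\end{lemma}

\begin{proof}
For $c=-u^2/(vw)$ we have $1-cX=(uz-v)(uz-w)/(vw)$. So $W_j(c)$ is the residue at $z=0$ of
\[
\frac{1+z}{z}\left(\frac{1+z}{z^2}\right)^{j}\frac{vw}{(uz-v)(uz-w)} .
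\]
This function is $O(z^{-2})$ at infinity, so its residues add up to zero. Its other poles are simple, at $z=v/u$ and $z=w/u$, where $1+z$ equals $-w/u$ and $-v/u$ respectively. Therefore
\[
u(v-w)W_j(c)=w^2\left(-\frac{uw}{v^2}\right)^j-v^2\left(-\frac{uv}{w^2}\right)^j .
\]
Multiplying by $u^2$ gives
\[
u^3(v-w)W_j(c)=(-uvw)^{j+2}\left(v^{-3j-2}-w^{-3j-2}\right),
\]
and the three cyclic shifts of the right-hand side add up to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put
\[
\Phi(v,w)=(v-w)(-vw)^m\,d\!\left(-\frac{(v+w)^2}{vw}\right).
\]
This is a homogeneous polynomial of degree $2n-1$, and $\Phi(t,-1)=(1+t)D_n(t)$. By Lemma~\ref{lem:span}, the relation of Lemma~\ref{lem:three} holds with $c^md(c)$ in place of $W_j(c)$. After multiplication by $(uvw)^{2m}$ it reads
\[
u^{4n-1}\Phi(v,w)+v^{4n-1}\Phi(w,u)+w^{4n-1}\Phi(u,v)=0\qquad(u+v+w=0).
\]
Taking $(u,v,w)=(1-t,t,-1)$, we obtain two expressions for one polynomial:
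\[
G(t)=(1-t)^{4n-1}(1+t)D_n(t)=\Phi(1-t,t)-t^{4n-1}\Phi(-1,1-t).
\]
Differentiate $2n$ times. By the first expression, $G^{(2n)}$ has degree at most $4n-2$ and is divisible by $(1-t)^{2n-1}$. By the second it is divisible by $t^{2n-1}$, since $\Phi(1-t,t)$ has degree less than $2n$. Hence $G^{(2n)}(t)$ is a constant multiple of $t^{2n-1}(1-t)^{2n-1}$.

As $G$ vanishes to order at least $2n$ at $t=1$, Taylor's formula shows that $G(t)$ is a constant multiple of $\int_1^t\bigl((t-x)\,x\,(1-x)\bigr)^{2n-1}dx$. Substitute $x=1-s+st$ and cancel $(1-t)^{4n-1}$. For some constant $K$ we get
\begin{equation}\label{eq:int}
(1+t)D_n(t)=K\int_0^1\bigl(s(1-s)(1-s+st)\bigr)^{2n-1}ds .
\end{equation}

We finish with the beta integral $\int_0^1s^p(1-s)^q\,ds=p!\,q!/(p+q+1)!$. At $t=0$ and $t=1$, equation \eqref{eq:int} gives
\[
D_n(0)=K\,\frac{(2n-1)!\,(4n-2)!}{(6n-2)!},\qquad
2D_n(1)=K\,\frac{(2n-1)!\,(2n-1)!}{(4n-1)!}.
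\]
Together with \eqref{eq:shift} this yields
\[
D_n(1)=\frac{(6n-2)!\,(2n-1)!}{2\,(4n-2)!\,(4n-1)!}\,D_{n-1}(1),
\]
so $D_n(1)=\AV{2n+1}$ by \eqref{eq:AV}. In particular $D_n(0)=\AV{2n-1}$, which determines $K$. Expanding \eqref{eq:int} in powers of $t$ now gives
\[
(1+t)D_n(t)=\frac{\AV{2n-1}}{(4n-2)!}\sum_{k=1}^{2n}\frac{(2n+k-2)!\,(4n-k-1)!}{(k-1)!\,(2n-k)!}\,t^{k-1}.
\]
Multiply by $1-t+t^2-\cdots$ and keep the terms of degree less than $2n$. The left-hand side becomes $D_n(t)$, and the right-hand side becomes \eqref{eq:AVt}.
\end{proof}

\end{document}
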